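\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{A Gaussian buffer approach to the bounded-time Skorokhod embedding problem in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a dimension-free converse to the Azuma--Hoeffding inequality: a random vector is subgaussian if and only if, after an independent Gaussian vector is added, it is the value at a fixed time of a martingale with bounded volatility. For vectors dominated in convex order by a standard Gaussian, standard Gaussian noise and time $2$ suffice, and neither constant can be lowered. The noise does not accumulate, so that a single Gaussian error serves to embed an entire martingale, with a pathwise bound on every increment of the clock. The construction uses the quadratic variation left over by a Bass martingale as the covariance of the next step.
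\end{abstract}

\noindent\emph{MSC 2020:} Primary: 60G40, 60G44; Secondary: 60E15, 52A20.\smallskip\\
\emph{Key words and phrases: Azuma--Hoeffding inequality, Bass martingale, Bounded volatility, Convex order, Skorokhod embedding, Subgaussian vector.}

\section{Introduction}

Skorokhod \cite{Sko65} showed that every centered law on the line with finite variance is the law of a Brownian motion at an integrable stopping time. Many other constructions have been found since, and we refer to \cite{Obl04} for an account of them. A more restrictive question is whether the stopping time can be bounded. On the line it was studied by Ankirchner and Strack \cite{AS11} and by Ankirchner, Hobson and Strack \cite{AHS15}. In $\R^d$ a stopped Brownian motion has a scalar covariance matrix, so one works with a matrix-valued clock, as in \cite{EMZ20}. The problem is then to reach a given law at a given time by a martingale whose volatility has operator norm at most one.

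The Azuma--Hoeffding inequality says that such a law is subgaussian. The converse fails already for two-point laws, which have a gap in their support. The dimension-free sufficient conditions that we know of go back to Bass \cite{Bas83}, whose method embeds centered Lipschitz images of a Gaussian vector. It covers uniformly log-concave laws by Caffarelli's theorem \cite{Caf00}, see also \cite{Eld16,EMZ20}. It covers Gaussian convolutions of laws in a ball of radius $R$, with a constant exponential in $R^2$, by a result of Mikulincer and Shenfeld \cite{MS23}. However, Lipschitz images have dimension-free concentration, and subgaussian vectors in general do not, even after smoothing.

These embeddings have recently played a role in Talagrand's convexity problem \cite{Tal95}. Song \cite{Son26} coupled a real subgaussian variable with a Gaussian one so that their sum is a Lipschitz image, and noted that the independent coupling is of no use for this. Hua, Song and Tudose \cite{HST26} then solved Talagrand's problem by showing that a vector dominated in convex order by a standard Gaussian is a sum of three standard Gaussians. Their martingale leads from the given law to the Gaussian, as does the bounded-time result of Ercan \cite[Section 15]{Erc26}. These results leave open whether subgaussian laws can be \emph{reached} in bounded time once their gaps are filled by independent noise.

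In this paper we show that they can. Write $\TT(Y)$ for the least time needed to reach the law of $Y$, and let $G$ be a standard Gaussian vector independent of $X$. We prove that in every dimension
\begin{equation}\label{eq:intro1}
  \sup\big\{\TT(X+sG)\,:\, X\cx G\big\}=
  \begin{cases} 1+s^2, & s\geq 1,\\ \infty, & 0\leq s<1.\end{cases}
\end{equation}
If $\sigma(X)$ is the optimal subgaussian constant of $X$, then for a universal constant $\kappa$
\begin{equation}\label{eq:intro2}
  \sigma(X)^2\leq \TT(X+sG)-s^2\leq \kappa^2\sigma(X)^2\qquad\text{for all } s\geq\kappa\sigma(X),
\end{equation}
and $\TT(X+sG)-s^2$ converges to $\sigma(X)^2$ as $s\to\infty$. The upper bounds come from a theorem on processes. A martingale whose increments are conditionally dominated by Gaussians differs from a conditionally Gaussian martingale by an error which has the same Gaussian law at every step. As consequences we obtain a criterion for embedding an arbitrary law in bounded time, and an averaged form of Talagrand's convexity statement with two summands.

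Our proof combines the martingale representation of \cite{Bas83} with the decomposition of the Gaussian law in \cite{HST26}. The new point is that the quadratic variation not used by the Bass martingale is exactly the covariance needed to restore a fresh Gaussian vector. The idea of keeping an auxiliary Gaussian vector stationary also appears, in online discrepancy, in the work of Liu, Sah and Sawhney \cite{LSS22}. To pass from Laplace transforms to the convex order in \eqref{eq:intro2} we use the subgaussian comparison theorem in the form due to van Handel \cite{vH25}.

We have not seen the question stated in print in the above form. Two things are not claimed. Our criterion for unsmoothed laws is expressed through discrete martingales and is not an explicit test on the law. Also, we give no dimension-free rate for the limit $s\to\infty$.

Section \ref{sec:problem} formulates the problem and outlines the construction. Section \ref{sec:exchange} develops the single step on which it is built. The weak and the strong solution, their optimality and the consequences are in Section \ref{sec:solution}. Auxiliary and quoted results are collected in Appendix \ref{sec:appendix}.

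\section{A Gaussian buffer approach to the embedding problem}\label{sec:problem}

Symmetric matrices are ordered as quadratic forms. For $A\geq0$ we write $\gamma_A$ for the centered Gaussian law on $\R^d$ with covariance $A$, and abbreviate $\gamma_t:=\gamma_{tI}$ and $\gamma:=\gamma_1$. For laws with finite first moment, $\rho\cx\rho'$ means that $\int\varphi\dx\rho\leq\int\varphi\dx\rho'$ for all convex $\varphi\colon\R^d\to\R$. It suffices to test the countably many maxima of finitely many affine functions with rational coefficients. We use the same notation for random vectors. The \emph{subgaussian constant} of $X$ is
\begin{equation*}
  \sigma(X):=\inf\big\{\sigma\geq0\,:\,\E[e^{\lambda\cdot X}]\leq e^{\sigma^2|\lambda|^2/2}\text{ for all }\lambda\in\R^d\big\}\in[0,\infty].
\end{equation*}
If it is finite, then $X$ is centered.

We call a continuous $\R^d$-valued martingale $M$ \emph{admissible} if $M_0=0$ and
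\begin{equation*}
  \langle M\rangle_t-\langle M\rangle_s\leq(t-s)I,\qquad s\leq t.
\end{equation*}
The \emph{bounded-time embedding problem} \textbf{(BEP)} for a law $\nu$ asks for a time $T$ and an admissible $M$ such that $M_T$ has law $\nu$. We denote the infimum of such $T$ by $\TT(\nu)\in[0,\infty]$, and write $\TT(Y)$ if $Y$ has law $\nu$. A solution is \emph{strong} if $M=\int_0^\cdot Z_t\dx W_t$ for a Brownian motion $W$ and a process $Z$ adapted to the filtration of $W$. For $d=1$, by the Dambis--Dubins--Schwarz theorem, (BEP) is the Skorokhod embedding problem with a possibly randomized stopping time bounded by $T$.

To embed a martingale $(X_k)$ we let the embedding martingale run at $X_k+U_k$, where $U_k$ is a Gaussian vector which we call the \emph{buffer}. There are four steps.
\begin{enumerate}
  \item Write a Lipschitz image of a Gaussian vector as a stochastic integral, and record how much quadratic variation it leaves unused.
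  \item Split the buffer as $U=D+R$, where $D$ has the law of the next increment and $R$ is conditionally a centered Lipschitz image. This does not move the embedding martingale.
  \item Add a Gaussian vector whose covariance is the unused quadratic variation of $R$. This turns $R$ into a new buffer independent of $D$, so that the procedure can be repeated.
  \item Read the randomness needed for the splitting from the Brownian path.
\end{enumerate}

The {\bf first step} is classical.

\begin{lemma}\label{lem:complete}
Let $N$ be a continuous local martingale on $[0,1]$ in a filtration $(\mathcal G_t)$ with $N_0=0$. Let $A$ be a bounded $\mathcal G_0$-measurable matrix with $\langle N\rangle_1\leq A$, and set $C:=A-\langle N\rangle_1$. Then
\begin{equation}\label{eq:complete}
  \E\big[e^{\ii\lambda\cdot N_1-\frac12\lambda\cdot C\lambda}\,\big|\,\mathcal G_0\big]=e^{-\frac12\lambda\cdot A\lambda},\qquad\lambda\in\R^d.
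\end{equation}
Moreover, the conditional law of $N_1$ given $\mathcal G_0$ is dominated by $\gamma_A$ in convex order. In particular, $\E[e^{\lambda\cdot N_1}|\mathcal G_0]\leq e^{\frac12\lambda\cdot A\lambda}$.
\end{lemma}

\begin{proof}
The local martingale $\exp(\ii\lambda\cdot N_t+\frac12\lambda\cdot\langle N\rangle_t\lambda)$ is bounded, which gives \eqref{eq:complete}. Let $G\sim\gamma$ be independent of $\mathcal G_1$. By \eqref{eq:complete}, the conditional law of $N_1+C^{1/2}G$ given $\mathcal G_0$ is $\gamma_A$. Its conditional expectation given $\mathcal G_1$ is $N_1$, so Jensen's inequality gives the remaining claims.
\end{proof}

\begin{lemma}\label{lem:bass}
Let $\phi\colon\R^d\to\R^d$ be $1$-Lipschitz, $m:=\int\phi\dx\gamma$, and let $B$ be a $d$-dimensional Brownian motion. There is a random matrix $0\leq C\leq I$, measurable with respect to $B$, such that
\begin{equation*}
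  \E\big[e^{\ii\lambda\cdot(\phi(B_1)-m)-\frac12\lambda\cdot C\lambda}\big]=e^{-\frac12|\lambda|^2},\qquad\lambda\in\R^d.
\end{equation*}
\end{lemma}

\begin{proof}
Following \cite{Bas83}, put $u(t,x):=\E[\phi(x+B_1-B_t)]$. For $t<1$ this function is smooth, solves the backward heat equation and is $1$-Lipschitz in $x$. By It\^o's formula,
\begin{equation*}
  N_t:=u(t,B_t)-m=\int_0^t\nabla u(r,B_r)\dx B_r ,
\end{equation*}
so that $N_1=\phi(B_1)-m$ and $\langle N\rangle_1\leq I$. Apply Lemma \ref{lem:complete} with $A=I$.
\end{proof}

\section{Exchanging the buffer}\label{sec:exchange}

\subsection{Splitting the Gaussian law}

The {\bf second step} rests on the following decomposition, which is due to Hua, Song and Tudose \cite[Sections 3 and 4]{HST26}. We include a version of their proof.

\begin{lemma}\label{lem:split}
Let $\rho=\sum_{i=1}^np_i\delta_{x_i}$ with $p_i>0$ satisfy $\rho\cx\gamma$, and let $\theta\in(0,1)$. There are $1$-Lipschitz maps $\phi_i\colon\R^d\to\R^d$ such that
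\begin{equation*}
  \sum_{i=1}^np_i\,\gamma\circ\phi_i^{-1}=\gamma\qquad\text{and}\qquad\int\phi_i\dx\gamma=\theta x_i,\quad i=1,\dots,n.
\end{equation*}
\end{lemma}

\begin{proof}
For affine functions $\ell_i(z)=u_i+v_i\cdot z$ consider the smooth function
\begin{equation*}
  F(\ell_1,\dots,\ell_n):=\int\log\Big(\sum_ip_ie^{\ell_i}\Big)\dx\gamma-\sum_ip_i\ell_i(\theta x_i).
\end{equation*}
Since $\rho$ and $\gamma$ are centered, $F$ does not change when the same affine function is added to all $\ell_i$. To minimize $F$ we may therefore restrict it to the subspace $\sum_ip_i\ell_i\equiv0$. There, the convex function $L:=\max_i\ell_i$ is non-negative and $\sum_ip_iu_i=0$. Hence
\begin{equation*}
  \sum_ip_i\ell_i(\theta x_i)=\theta\sum_ip_i\ell_i(x_i)\leq\theta\int L\dx\rho\leq\theta\int L\dx\gamma,
\end{equation*}
and so $F\geq(1-\theta)\int L\dx\gamma+\log\min_ip_i$. On the subspace, $\int L\dx\gamma$ is continuous, positively homogeneous and vanishes only at the origin. Thus $F$ attains its minimum.

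At a minimizer set $f_i:=e^{\ell_i}/\sum_jp_je^{\ell_j}$. Then $\sum_ip_if_i=1$, and the first order conditions in $u_i$ and $v_i$ read
\begin{equation*}
  \int f_i\dx\gamma=1,\qquad\int zf_i(z)\,\gamma(\mathrm dz)=\theta x_i.
\end{equation*}
Each $f_i$ is log-concave. By Theorem \ref{thm:quoted}(a), $f_i\gamma$ is the image of $\gamma$ under a $1$-Lipschitz map $\phi_i$.
\end{proof}

\subsection{Existence of exchanges}

Fix a matrix $\Sigma\geq0$, the covariance of the buffer, and let $\mathbb S$ be the compact set of symmetric matrices $A$ with $0\leq A\leq\Sigma$. The next definition describes the outcome of the {\bf third step}.

\begin{definition}
Let $\rho$ be a law on $\R^d$ and $A\in\mathbb S$. An \emph{exchange} for $(\rho,A)$ is the law of a triple $(U,D,C)$ such that $U\sim\gamma_\Sigma$, $D\sim\rho$, $0\leq C\leq A$, and
\begin{equation}\label{eq:exchange}
  \E\big[h(D)\,e^{\ii\lambda\cdot(U-D)-\frac12\lambda\cdot C\lambda}\big]=\E[h(D)]\,e^{-\frac12\lambda\cdot\Sigma\lambda}
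\end{equation}
for all $\lambda\in\R^d$ and all bounded continuous $h$.
\end{definition}

Let $G\sim\gamma$ be independent of $(U,D,C)$. Then \eqref{eq:exchange} says that $U':=U-D+C^{1/2}G$ has law $\gamma_\Sigma$ and is independent of $D$. If $D$ is centered and square integrable, comparing covariances in $D+U'=U+C^{1/2}G$ gives
\begin{equation}\label{eq:wald}
  \E[C]=\Cov(D).
\end{equation}

\begin{lemma}\label{lem:closed}
The set of triples $(\rho,A,Q)$ such that $Q$ is an exchange for $(\rho,A)$ is closed, where laws carry the weak topology. If $\rho_n\to\rho$, then every sequence of exchanges for $(\rho_n,A)$ has a convergent subsequence.
\end{lemma}

\begin{proof}
The integrands in \eqref{eq:exchange} are bounded and continuous on $\R^d\times\R^d\times\mathbb S$. The conditions on the marginals pass to weak limits. So does $C\leq A$, because it means that the expected distance of $A-C$ from the cone of non-negative matrices is zero. The second claim follows from tightness of the three marginals.
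\end{proof}

\begin{thm}\label{thm:exchange}
If $A\in\mathbb S$ and $\rho\cx\gamma_A$, then there exists an exchange for $(\rho,A)$. It can be chosen as a Borel function of $(\rho,A)$.
\end{thm}

\begin{proof}
\textsc{The case $A=\Sigma=I$:} First let $\rho$ be finitely supported and $\theta\in(0,1)$. Take $\phi_i$ from Lemma \ref{lem:split}, a Brownian motion $B$, and the matrices $C_i$ which Lemma \ref{lem:bass} associates with $\phi_i$. Let $J$ be an index with law $(p_i)$, independent of $B$, and set
\begin{equation*}
  U:=\phi_J(B_1),\qquad D:=\theta x_J,\qquad C:=C_J.
\end{equation*}
Then $U\sim\gamma$ by Lemma \ref{lem:split}. Lemma \ref{lem:bass}, applied conditionally on $J$, gives \eqref{eq:exchange}. So we have an exchange for the dilation of $\rho$ by $\theta$.

Now let $X\cx\gamma$ be arbitrary. Take increasing finite $\sigma$-algebras $\mathcal H_n$ generating $\sigma$-algebra of $X$. By Jensen's inequality $\E[X|\mathcal H_n]\cx\gamma$, and $(1-\frac1n)\E[X|\mathcal H_n]\to X$ almost surely. Lemma \ref{lem:closed} yields an exchange for the law of $X$.

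\textsc{The general case:} Testing $\rho\cx\gamma_A$ with the distance to the range of $A$ shows that $\rho$ is carried by this range. Let $\tilde\rho$ be the image of $\rho$ under the pseudo-inverse of $A^{1/2}$. It is dominated by the standard Gaussian law on the range of $A$, hence by $\gamma$. Take $(\tilde U,\tilde D,\tilde C)$ for $\tilde\rho$ from the first case and an independent $G\sim\gamma$, and put
\begin{equation*}
  U:=A^{1/2}\tilde U+(\Sigma-A)^{1/2}G,\qquad D:=A^{1/2}\tilde D,\qquad C:=A^{1/2}\tilde CA^{1/2}.
\end{equation*}
Then $U\sim\gamma_\Sigma$, $D\sim\rho$ and $0\leq C\leq A$. Identity \eqref{eq:exchange} for $(\tilde U,\tilde D,\tilde C)$ at the frequency $A^{1/2}\lambda$ shows that the left-hand side of \eqref{eq:exchange} equals
\begin{equation*}
  e^{-\frac12\lambda\cdot(\Sigma-A)\lambda}\,e^{-\frac12\lambda\cdot A\lambda}\,\E[h(D)],
\end{equation*}
as required.

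\textsc{Measurability:} By Lemma \ref{lem:closed} the exchanges form a closed set with compact sections. Theorem \ref{thm:quoted}(d) provides a Borel selection.
\end{proof}

\section{Solution to the embedding problem}\label{sec:solution}

\subsection{Weak solution}

For a process $(X_k)_{k\geq0}$ in $\R^d$ with $X_0=0$ we write $D_k:=X_k-X_{k-1}$ and $X_{<k}:=(X_0,\dots,X_{k-1})$.
\medskip\\
{\bf Assumption (GD):} $X$ has \emph{Gaussian dominated increments}. That is, for each $k\geq1$ there is a Borel function $A_k=A_k(X_{<k})$ with values in $\mathbb S$ such that, almost surely, the conditional law of $D_k$ given $X_{<k}$ is dominated by $\gamma_{A_k}$ in convex order.
\medskip

Such a process is a martingale. A martingale with finitely many steps is included by setting the later increments and the later $A_k$ to zero.

\begin{thm}\label{thm:weak}
Let $X$ satisfy \textup{(GD)}. Let $G_0,G_1,\ldots$ be standard Gaussian vectors and $\xi_1,\xi_2,\ldots$ uniform variables on $[0,1]$, all independent. There are a copy of $X$ and matrices $C_k$, $k\geq1$, with the following properties.
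\begin{enumerate}
  \item $X_k$ and $C_k$ are Borel functions of $G_0,\dots,G_{k-1}$ and $\xi_1,\dots,\xi_k$.
  \item $0\leq C_k\leq A_k$ and $\E[C_k|X_{<k}]=\Cov(D_k|X_{<k})$ almost surely.
  \item For every $k\geq0$,
  \begin{equation}\label{eq:main}
    \Sigma^{1/2}G_0+\sum_{j=1}^kC_j^{1/2}G_j=X_k+U_k,
  \end{equation}
  where $U_k$ has law $\gamma_\Sigma$ and is independent of $(X_0,\dots,X_k)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mu_k$ be the law of $X_{<k}$, and let $\rho_k(x)$ be the conditional law of $D_k$ given $X_{<k}=x$. By Theorem \ref{thm:exchange} there is a Borel kernel $Q_k$ such that $Q_k(x)$ is an exchange for $(\rho_k(x),A_k(x))$ for $\mu_k$-almost all $x$. The measure
\begin{equation}\label{eq:joint}
  \mu_k(\mathrm dx)\,Q_k(x)(\mathrm du,\mathrm dy,\mathrm dc)
\end{equation}
has $(x,u)$-marginal $\mu_k\otimes\gamma_\Sigma$. By the transfer theorem \cite[Theorem 6.10]{Kal02} there is a Borel map $F_k$ such that $(x,u,F_k(x,u,\xi))$ has the law \eqref{eq:joint} whenever $x\sim\mu_k$, $u\sim\gamma_\Sigma$ and the uniform variable $\xi$ are independent.

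We set $X_0:=0$, $U_0:=\Sigma^{1/2}G_0$, and recursively
\begin{equation}\label{eq:recursion}
\begin{gathered}
  (D_k,C_k):=F_k(X_{<k},U_{k-1},\xi_k),\\
  X_k:=X_{k-1}+D_k,\qquad U_k:=U_{k-1}-D_k+C_k^{1/2}G_k.
\end{gathered}
\end{equation}
Property 1 is clear. Identity \eqref{eq:main} follows by summing $X_k+U_k=X_{k-1}+U_{k-1}+C_k^{1/2}G_k$.

We show by induction that $(X_{<k},U_{k-1})$ has law $\mu_k\otimes\gamma_\Sigma$. This holds for $k=1$. Suppose it holds for $k$. Since $\xi_k$ is independent of this pair, $(X_{<k},U_{k-1},D_k,C_k)$ has the law \eqref{eq:joint}. In particular, $X_{<k+1}$ has law $\mu_{k+1}$, and property 2 follows from \eqref{eq:wald}. Integrating out $G_k$ and using \eqref{eq:exchange} conditionally on $X_{<k}$, we obtain for bounded continuous $h$
\begin{align*}
  \E\big[h(X_{<k},D_k)e^{\ii\lambda\cdot U_k}\big]
  &=\E\big[h(X_{<k},D_k)\,e^{\ii\lambda\cdot(U_{k-1}-D_k)-\frac12\lambda\cdot C_k\lambda}\big]\\
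  &=\E[h(X_{<k},D_k)]\,e^{-\frac12\lambda\cdot\Sigma\lambda}.
\end{align*}
Hence $(X_{<k+1},U_k)$ has law $\mu_{k+1}\otimes\gamma_\Sigma$. This completes the induction and proves property 3.
\end{proof}

\begin{remark}
The proof works equally for a random $X_0$, which is then added to the left-hand side of \eqref{eq:main}. With one step this gives a version of Strassen's theorem with bounded volatility. If $\mu$ and $\nu$ have a martingale coupling whose increment is conditionally dominated by $\gamma_h$, then $\mu*\gamma_h$ and $\nu*\gamma_h$ are joined in time $h$ by a martingale with volatility at most one.
\end{remark}

\subsection{Strong solution}

In the {\bf fourth step} we remove the variables $\xi_k$. Fix times $0=t_{-1}<t_0<t_1<\cdots$ and put $h_k:=t_k-t_{k-1}$.

\begin{thm}\label{thm:strong}
Let $X$ satisfy \textup{(GD)} and let $W$ be a $d$-dimensional Brownian motion. There are a copy of $X$ and a martingale $M=\int_0^\cdot Z_t\dx W_t$, where $Z$ is adapted to the filtration of $W$ and constant on each interval $(t_{k-1},t_k]$, such that $X_k$ is determined by $W$ up to time $t_k$ and
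\begin{enumerate}
  \item $\langle M\rangle_{t_0}=\Sigma$ and $\langle M\rangle_{t_k}-\langle M\rangle_{t_{k-1}}\leq A_k$ for $k\geq1$,
  \item $M_{t_k}-X_k$ has law $\gamma_\Sigma$ and is independent of $(X_0,\dots,X_k)$ for $k\geq0$.
\end{enumerate}
In particular, $M$ is admissible if $\Sigma\leq h_0I$ and $A_k\leq h_kI$ for all $k$.

If $d=1$ and $\Sigma>0$, then there are also a copy of $X$ and stopping times $\Sigma=\tau_0\leq\tau_1\leq\cdots$ in the filtration of $W$ such that $\tau_k-\tau_{k-1}\leq A_k$ and property 2 holds with $W_{\tau_k}$ in place of $M_{t_k}$.
\end{thm}

\begin{proof}
Put $G_k:=h_k^{-1/2}(W_{t_k}-W_{t_{k-1}})$. The first coordinate of $W_{t_0/2}-\frac12W_{t_0}$ has a continuous law. It is independent of $W_{t_0}$ and of the increments of $W$ after $t_0$. Transforming it into a uniform variable and splitting its binary digits, we obtain independent uniform variables $\xi_k$ which are known at time $t_0$ and are independent of $(G_k)$.

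Apply Theorem \ref{thm:weak} and put $C_0:=\Sigma$. Then $X_k$ and $C_k$ are known at time $t_{k-1}$. The process $Z_t:=h_k^{-1/2}C_k^{1/2}$, $t\in(t_{k-1},t_k]$, is therefore adapted, and $M_{t_k}$ is the left-hand side of \eqref{eq:main}.

For $d=1$, construct the $\xi_k$ in the same way with $t_0=\Sigma$. Run the recursion \eqref{eq:recursion} with $U_0:=W_\Sigma$, with $\tau_k:=\tau_{k-1}+C_k$, and with $W_{\tau_k}-W_{\tau_{k-1}}$ in place of $C_k^{1/2}G_k$. As $C_k$ is known at time $\tau_{k-1}$, each $\tau_k$ is a stopping time, and this increment has conditional law $\gamma_{C_k}$ by the strong Markov property. The pair $(X_{<k},U_{k-1})$ is a function of $\xi_1,\dots,\xi_{k-1}$, of $W_\Sigma$ and of the increments of $W$ after $\Sigma$, so it is independent of $\xi_k$. The induction in the proof of Theorem \ref{thm:weak} uses nothing else.
\end{proof}

Up to the universal constant $\kappa$ of Theorem \ref{thm:quoted}(b), such an embedding characterizes martingales with subgaussian increments.

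\begin{thm}\label{thm:converse}
Let $X$ be a process with $X_0=0$ and let $A_k=A_k(X_{<k})$ be Borel with values in $\mathbb S$. Consider the condition
\begin{equation}\label{eq:azuma}
  \E\big[e^{\lambda\cdot D_k}\,\big|\,X_{<k}\big]\leq e^{\frac12\lambda\cdot A_k\lambda},\qquad\lambda\in\R^d,\ k\geq1.
\end{equation}
If \eqref{eq:azuma} holds, then the conclusion of Theorem \ref{thm:strong} holds with $\kappa^2A_k$ and $\kappa^2\Sigma$. Conversely, suppose that $M$ is a continuous martingale in a filtration $(\mathcal G_t)$, that $X_k$ is $\mathcal G_{t_k}$-measurable, and that properties 1 and 2 of Theorem \ref{thm:strong} hold. Then \eqref{eq:azuma} holds.
\end{thm}

\begin{proof}
Under \eqref{eq:azuma} the conditional law of $D_k$ is carried by the range of $A_k$. Its image under the pseudo-inverse of $A_k^{1/2}$ has subgaussian constant at most one. By Theorem \ref{thm:quoted}(b), (GD) holds with $\kappa^2A_k$ and $\kappa^2\Sigma$.

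For the converse put $U_k:=M_{t_k}-X_k$, so that $D_k+U_k=U_{k-1}+M_{t_k}-M_{t_{k-1}}$. We use property 2 on both sides, and Lemma \ref{lem:complete} conditionally on $\mathcal G_{t_{k-1}}$. This gives
\begin{equation*}
  e^{\frac12\lambda\cdot\Sigma\lambda}\,\E\big[e^{\lambda\cdot D_k}\big|X_{<k}\big]
  \leq e^{\frac12\lambda\cdot A_k\lambda}\,\E\big[e^{\lambda\cdot U_{k-1}}\big|X_{<k}\big]
  =e^{\frac12\lambda\cdot A_k\lambda}\,e^{\frac12\lambda\cdot\Sigma\lambda}.\qedhere
\end{equation*}
\end{proof}

\subsection{Optimal noise and optimal time}

In this subsection $X$ is a single random vector and $G\sim\gamma$ is independent of $X$. The following theorem proves \eqref{eq:intro1}.

\begin{thm}\label{thm:threshold}
Let $d\geq1$.
\begin{enumerate}
  \item If $X\cx\gamma_{a^2}$ and $s\geq a>0$, then \textup{(BEP)} for the law of $X+sG$ has a strong solution at time $a^2+s^2$. For $X\sim\gamma_{a^2}$ no smaller time is possible.
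  \item There is a vector $X\cx\gamma$ such that $\TT(X+sG)=\infty$ for every $s\in[0,1)$.
\end{enumerate}
\end{thm}

\begin{proof}
1. Apply Theorem \ref{thm:strong} with $X_1=X$, $A_1=a^2I$, $\Sigma=s^2I$, $h_0=s^2$ and $h_1=a^2$. The last assertion holds because $\Cov(M_T)\leq TI$ for admissible $M$.

2. The first coordinate of an admissible martingale is admissible. It thus suffices to treat $d=1$, and to add zero coordinates to $X$ afterwards.

Let $M$ be admissible, $T>0$, $y>0$ and $r:=\sqrt{2T}$. Let $H$ be the event that $M$ hits $y$ by time $T$. By Chebyshev's inequality at the hitting time, $\P(|M_T-y|\geq r,\,H)\leq\frac12\P(H)$. Since $\{M_T\geq y+r\}\subset H$, we get
\begin{equation}\label{eq:gap}
  \P(M_T\geq y+r)\leq\tfrac12\P(H)\leq\P(|M_T-y|<r).
\end{equation}

Let $b_j:=j!$ for $j\geq1$, and let $G'$ be a standard normal variable. Let $X$ be the conditional expectation of $G'$ given the partition of the line at the points $b_j$. Then $X\cx\gamma$. Since $\E[G'|G'\geq b]\leq b+1$ for $b\geq1$, we have for $j\geq2$
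\begin{equation*}
  X\geq b_j\ \text{ on }\{G'\geq b_j\},\qquad X\leq b_{j-1}+1\ \text{ on }\{G'<b_j\}.
\end{equation*}
Put $p_j:=\P(G'\geq b_j)=\exp(-(1+o(1))b_j^2/2)$. Fix $s<\theta<1$ and $r>0$, and let $Y:=X+sG$ and $y:=\theta b_j$. For large $j$ we have $\P(Y\geq y+r)\geq p_j/2$, whereas
\begin{equation*}
  \P(|Y-y|<r)\leq\P\big(sG>\theta b_j-r-b_{j-1}-1\big)+p_j\,\P\big(sG<r-(1-\theta)b_j\big).
\end{equation*}
Both terms are $o(p_j)$, the first because $b_{j-1}=o(b_j)$ and $\theta>s$. So \eqref{eq:gap} fails for the law of $Y$, whatever the value of $T$.
\end{proof}

\begin{remark}
Lacunary laws exhibit a similar threshold for the logarithmic Sobolev inequality of Gaussian convolutions, see \cite{BJPR22}.
\end{remark}

\begin{remark}
Part 1 cannot be obtained by applying Bass's method to $X+G$. Let $X$ be a standard Gaussian vector multiplied by an independent fair $\{0,1\}$-valued variable. Then $X\cx\gamma$, and $X+G$ has law $\frac12(\gamma_1+\gamma_2)$. The variance of $|X+G|$ is of order $d$. By the Gaussian Poincar\'e inequality, every map from a standard Gaussian space onto this law has Lipschitz constant at least of order $\sqrt d$.
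\end{remark}

We now obtain the converse to the Azuma--Hoeffding inequality.

\begin{thm}\label{thm:subgaussian}
Let $X$ be a random vector in $\R^d$ and $\sigma:=\sigma(X)\in[0,\infty]$.
\begin{enumerate}
  \item $\TT(X+sG)\geq s^2+\sigma^2$ for all $s\geq0$.
  \item $\TT(X+sG)\leq s^2+\kappa^2\sigma^2$ for all $s\geq\kappa\sigma$.
  \item $\lim_{s\to\infty}\big(\TT(X+sG)-s^2\big)=\sigma^2$.
\end{enumerate}
\end{thm}

\begin{proof}
1. If $X+sG$ has the law of $M_T$ with $M$ admissible, then Lemma \ref{lem:complete} gives $\E[e^{\lambda\cdot X}]\leq e^{(T-s^2)|\lambda|^2/2}$ for all $\lambda$. Hence $T-s^2\geq\sigma^2$.

For the other two claims the cases $\sigma=0$ and $\sigma=\infty$ are now clear, and by scaling we may assume $\sigma=1$.

2. By Theorem \ref{thm:quoted}(b) we have $X\cx\gamma_{\kappa^2}$, so Theorem \ref{thm:threshold} applies.

3. Let $c>1$. By Lemma \ref{lem:catalyst} there is an $s_1$ with $X+s_1G\cx\gamma_{a^2}$, where $a^2:=s_1^2+c$. Let $s^2=s_1^2+s_2^2$ with $s_2\geq a$. Applying Theorem \ref{thm:threshold} to the vector $X+s_1G$ with noise level $s_2$, we get $\TT(X+sG)\leq a^2+s_2^2=s^2+c$. Together with part 1 this proves the claim.
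\end{proof}

Because the buffer does not grow, we can also treat an arbitrary law $\nu$, at any resolution. For $h>0$ let $N_h(\nu)\in\{0,1,\dots,\infty\}$ be the least $n$ such that $\nu$ is the law of $X_n$ for a process satisfying (GD) with $A_k=\Sigma=hI$.

\begin{thm}\label{thm:criterion}
For every law $\nu$ on $\R^d$ and every $h>0$,
\begin{equation*}
  \TT(\nu*\gamma_h)-h\leq hN_h(\nu)\leq\TT(\nu)+h,\qquad\text{and}\qquad\lim_{h\downarrow0}hN_h(\nu)=\TT(\nu).
\end{equation*}
Moreover, for $T>0$ the following are equivalent.
\begin{enumerate}
  \item $\TT(\nu)\leq T$.
  \item For every $n\geq1$, the measure $\nu*\gamma_{T/n}$ is the law of a sum $\sum_{k=0}^nC_k^{1/2}G_k$, where $0\leq C_k\leq\frac TnI$ and $G_k\sim\gamma$ is independent of $(C_0,\dots,C_k,G_0,\dots,G_{k-1})$.
\end{enumerate}
\end{thm}

\begin{proof}
The first inequality is Theorem \ref{thm:strong} with $h_k=h$. For the second, let $\TT(\nu)<\infty$. By Lemma \ref{lem:lsc} there is an admissible $M$ with $M_{\TT(\nu)}\sim\nu$, which we keep constant afterwards. By Lemma \ref{lem:complete} and the tower property, $X_k:=M_{kh}$ satisfies (GD) with $A_k=hI$. Hence $N_h(\nu)\leq\lceil\TT(\nu)/h\rceil$. The limit follows from the two inequalities and Lemma \ref{lem:lsc}.

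If statement 1 holds, apply Theorem \ref{thm:weak} to the above process with $h=T/n$ to obtain statement 2. Conversely, a sum as in statement 2 is the value at time $T+T/n$ of an admissible martingale, obtained by interpolating the $G_k$ with independent Brownian bridges. Letting $n\to\infty$ in Lemma \ref{lem:lsc} gives statement 1.
\end{proof}

\subsection{Sums of two Gaussian vectors}

Our first corollary strengthens the main theorem of \cite{HST26}: one of the three Gaussian summands can be taken independent of their sum. The reflection in the proof is the one used in \cite{Son26}.

\begin{corollary}\label{cor:two}
If $X\cx\gamma$, then there are a copy of $X$ and standard Gaussian vectors $G,G_+,G_-$ such that $G$ is independent of $X$ and $X+G=G_++G_-$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:weak} with $A_1=\Sigma=I$ gives $Y:=X+G=G_0+C_1^{1/2}G_1$, where $G:=U_1$. Let $G'\sim\gamma$ be independent of everything else, and set $G_\pm:=\frac12Y\pm\frac12(3I-C_1)^{1/2}G'$. Given $(G_0,C_1)$, each $G_\pm$ is Gaussian with mean $\frac12G_0$ and covariance $\frac34I$. Hence $G_\pm\sim\gamma$.
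\end{proof}

Talagrand \cite[Proposition 2.6]{Tal95} showed that for a set $E$ of large Gaussian measure, $E+E$ need not contain a large convex set. It does, however, contain most of the Gaussian mass around every point of such a set. The separation argument below is Talagrand's, see \cite{HST26}, in the form given by Mazhar \cite{Maz26}.

\begin{corollary}\label{cor:convex}
Let $E\subset\R^d$ be compact with $\gamma(E)>\frac12$. There is a compact convex set $K$ with $\gamma(K)\geq\frac12$ such that
\begin{equation*}
  \gamma(E+E-x)\geq2\gamma(E)-1\qquad\text{for every }x\in K.
\end{equation*}
\end{corollary}

\begin{proof}
Put $p:=2\gamma(E)-1$ and $\psi(x):=\gamma(E+E-x)$. The function $\psi$ is continuous and vanishes at infinity. If $\rho\cx\gamma$, then Corollary \ref{cor:two} gives
\begin{equation}\label{eq:psi}
  \int\psi\dx\rho=\P(G_++G_-\in E+E)\geq p.
\end{equation}
Choose $R$ such that $\psi(x)\leq p/2$ for $|x|\geq R$. For $0<\delta\leq p/2$ let $F_\delta:=\{|x|\leq R,\ \psi(x)\leq p-\delta\}$.

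Consider the convex cone in $C(F_\delta)$ of all functions $\varphi-\int\varphi\dx\gamma$ with $\varphi$ convex and Lipschitz on $\R^d$. If it contained no strictly positive function, the Hahn--Banach theorem would give a probability measure $\rho$ on $F_\delta$ with $\rho\cx\gamma$, contrary to \eqref{eq:psi}. So there is such a $\varphi$ for which the closed convex set $K_\delta:=\{\varphi\leq\int\varphi\dx\gamma\}$ is disjoint from $F_\delta$.

This set contains $0$ by Jensen's inequality, and $\gamma(K_\delta)\geq\frac12$ by Theorem \ref{thm:quoted}(c). As $F_\delta$ contains the sphere of radius $R$, the set $K_\delta$ lies in the ball of radius $R$, and $\psi>p-\delta$ on it. Let $K$ be a Hausdorff limit point of $K_\delta$ as $\delta\downarrow0$. Then $K$ is convex and $\psi\geq p$ on $K$. Finally, $\gamma(K)\geq\frac12$ because $\gamma$ is upper semicontinuous for Hausdorff convergence of compact sets.
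\end{proof}

\begin{remark}
If $\gamma(E)>\frac23$, then $E+E-x$ meets $-E$ for every $x\in K$. Thus $K\subset E+E+E$, which recovers the solution of Talagrand's problem in the form of \cite[Theorem 1.2]{Maz26}.
\end{remark}

\appendix

\section{Admissible martingales and the convex order}\label{sec:appendix}

\begin{lemma}\label{lem:lsc}
The function $\TT$ is lower semicontinuous for weak convergence, and the infimum in its definition is attained when it is finite.
\end{lemma}

\begin{proof}
Let $M^n$ be admissible with $M^n_{T_n}\sim\nu_n$, where $\nu_n\to\nu$ and $T_n\to T<\infty$. We keep $M^n$ constant after $T_n$. The Burkholder--Davis--Gundy inequality gives $\E[|M^n_t-M^n_s|^4]\leq c_d|t-s|^2$. Hence the laws are tight on $C([0,T];\R^d)$, and second moments pass to the limit.

Any limit point $M$ is therefore a martingale in its own filtration, and $(\lambda\cdot M_t)^2-|\lambda|^2t$ is a supermartingale for every $\lambda$. It follows that $|\lambda|^2t-\lambda\cdot\langle M\rangle_t\lambda$ is non-decreasing, almost surely for all rational $\lambda$. So $M$ is admissible. Since $\E[|M^n_T-M^n_{T_n}|^2]\leq d\,|T-T_n|$, we have $M_T\sim\nu$. Both claims follow.
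\end{proof}

The next lemma turns an inequality between Laplace transforms into the convex order by adding independent noise. Results of this kind for first order dominance on the line are proved in \cite{MPST24}.

\begin{lemma}\label{lem:catalyst}
Let $\sigma(X)\leq1$ and $c>1$, and let $G\sim\gamma$ be independent of $X$. Then $X+sG\cx\gamma_{s^2+c}$ for all sufficiently large $s$.
\end{lemma}

\begin{proof}
Fix $b\in(1,c)$ and put $\eta:=(b-1)/4$. For $\lambda\in\R^d$ define
\begin{gather*}
  g_b(\lambda):=\frac12\int_0^be^{t|\lambda|^2/2}\dx t,\qquad
  a(\lambda):=\int_0^1(1-t)\,\E\big[XX^\top e^{t\lambda\cdot X}\big]\dx t,\\
  P(\lambda):=g_b(\lambda)I-a(\lambda),\qquad \Pi(\lambda):=|\lambda|^2I-\lambda\lambda^\top\geq0.
\end{gather*}

\textsc{A matrix inequality:} We claim that there is a $K\geq0$ with
\begin{equation}\label{eq:finsler}
  P(\lambda)+K\Pi(\lambda)\geq\eta I\qquad\text{for all }\lambda.
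\end{equation}
Let $\mathcal Z$ be the closed set of pairs $(\lambda,v)$ with $|v|=1$ and $v\cdot P(\lambda)v\leq\eta$. From $|x|^2\leq\sum_j(e^{x_j}+e^{-x_j})$ we get $\|a(\lambda)\|\leq2d\,e^{(|\lambda|+1)^2/2}$, while $|\lambda|^2g_b(\lambda)=e^{b|\lambda|^2/2}-1$. Since $b>1$, the set $\mathcal Z$ is bounded, hence compact.

Next, $\lambda\cdot a(\lambda)\lambda=\E[e^{\lambda\cdot X}]-1\leq|\lambda|^2g_1(\lambda)$ and $a(0)=\frac12\Cov(X)\leq g_1(0)I$. Thus $v\cdot P(\lambda)v\geq g_b(\lambda)-g_1(\lambda)\geq2\eta$ whenever $\lambda=0$ or $v$ is parallel to $\lambda$. These are exactly the pairs with $v\cdot\Pi(\lambda)v=0$. So $v\cdot\Pi(\lambda)v$ has a positive lower bound on $\mathcal Z$, and \eqref{eq:finsler} holds for large $K$.

\textsc{A representation:} By mollification it suffices to test the convex order with smooth convex $\varphi$ whose derivatives of all positive orders are bounded. Let $q_t$ be the density of $\gamma_t$. The heat equation and Taylor's formula, in which the first order term vanishes because $X$ is centered, give
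\begin{equation}\label{eq:representation}
  \int\varphi\dx\gamma_{s^2+c}-\E[\varphi(X+sG)]=\int\operatorname{tr}\big(\nabla^2\varphi(y)H(y)\big)\dx y,
\end{equation}
where
\begin{align*}
  H(y):={}&\frac12\int_0^cq_{s^2+t}(y)\dx t\;I-\int_0^1(1-t)\,\E\big[XX^\top q_{s^2}(y-tX)\big]\dx t\\
  &+K\big(\Delta q_{s^2}(y)I-\nabla^2q_{s^2}(y)\big).
\end{align*}
The last term contributes nothing to \eqref{eq:representation}. Indeed, after integration by parts, each of its two parts yields $K\int\varphi\,\Delta^2q_{s^2}\dx y$.

\textsc{Conclusion:} Write $y=s^2\lambda$. Then
\begin{gather*}
  \frac{q_{s^2+t}(y)}{q_{s^2}(y)}=\Big(1+\frac t{s^2}\Big)^{-d/2}\exp\Big(\frac{s^2}{s^2+t}\,\frac{t|\lambda|^2}2\Big),\qquad
  \frac{q_{s^2}(y-x)}{q_{s^2}(y)}\leq e^{\lambda\cdot x},\\
  \frac{\Delta q_{s^2}(y)I-\nabla^2q_{s^2}(y)}{q_{s^2}(y)}=\Pi(\lambda)-\frac{d-1}{s^2}I.
\end{gather*}
Take $s$ so large that $(1+c/s^2)^{-d/2}\geq b/c$, $s^2/(s^2+c)\geq b/c$ and $K(d-1)/s^2\leq\eta$. Substituting $t\mapsto bt/c$, we see that the first term of $H(y)/q_{s^2}(y)$ is at least $g_b(\lambda)I$. Therefore
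\begin{equation*}
  H(y)/q_{s^2}(y)\geq P(\lambda)+K\Pi(\lambda)-\eta I\geq0
\end{equation*}
by \eqref{eq:finsler}, and \eqref{eq:representation} is non-negative.
\end{proof}

\subsection*{Quoted results}

\begin{thm}\label{thm:quoted}
The following statements hold.
\begin{enumerate}
  \item[(a)] \textup{(\cite[Theorem 11]{Caf00})} If $f$ is a log-concave probability density with respect to $\gamma$, then $f\gamma$ is the image of $\gamma$ under a $1$-Lipschitz map.
  \item[(b)] \textup{(\cite[Corollary 1.2]{vH25}, see also \cite[Theorem 0.1]{ST26})} There is a constant $\kappa$, independent of $d$, such that $\sigma(X)\leq1$ implies $X\cx\gamma_{\kappa^2}$.
  \item[(c)] \textup{(\cite{Kwa94})} If $\varphi\colon\R^d\to\R$ is convex and $\gamma$-integrable, then $\gamma(\varphi\leq\int\varphi\dx\gamma)\geq\frac12$.
  \item[(d)] \textup{(\cite[Theorem 18.18]{Kec95})} Let $\Gamma$ be a Borel subset of a product $\mathcal X\times\mathcal Y$ of Polish spaces, all of whose sections $\Gamma_x$ are compact. Then the projection of $\Gamma$ to $\mathcal X$ is Borel, and there is a Borel map on this projection whose graph lies in $\Gamma$.
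\end{enumerate}
\end{thm}

{\small
\begin{thebibliography}{MPST24}

\bibitem[AHS15]{AHS15} S.~Ankirchner, D.~Hobson and P.~Strack, \emph{Finite, integrable and bounded time embeddings for diffusions}, Bernoulli \textbf{21} (2015), 1067--1088.

\bibitem[AS11]{AS11} S.~Ankirchner and P.~Strack, \emph{Skorokhod embeddings in bounded time}, Stoch. Dyn. \textbf{11} (2011), 215--226.

\bibitem[Bas83]{Bas83} R.~F. Bass, \emph{Skorokhod imbedding via stochastic integrals}, S\'eminaire de Probabilit\'es XVII, Lecture Notes in Math. 986, Springer, 1983, 221--224.

\bibitem[BJPR22]{BJPR22} A.~Block, Z.~Jia, Y.~Polyanskiy and A.~Rakhlin, \emph{Rate of convergence of the smoothed empirical Wasserstein distance}, preprint, 2022.

\bibitem[Caf00]{Caf00} L.~A. Caffarelli, \emph{Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. \textbf{214} (2000), 547--563.

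\bibitem[Eld16]{Eld16} R.~Eldan, \emph{Skorokhod embeddings via stochastic flows on the space of Gaussian measures}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{52} (2016), 1259--1280.

\bibitem[EMZ20]{EMZ20} R.~Eldan, D.~Mikulincer and A.~Zhai, \emph{The CLT in high dimensions: quantitative bounds via martingale embedding}, Ann. Probab. \textbf{48} (2020), 2494--2524.

\bibitem[Erc26]{Erc26} E.~Ercan, \emph{Vector balancing in convex order}, arXiv:2609.38228, 2026.

\bibitem[HST26]{HST26} D.~M. Hua, A.~Song and S.~Tudose, \emph{On Talagrand's convexity conjecture}, arXiv:2605.10908, 2026.

\bibitem[Kal02]{Kal02} O.~Kallenberg, \emph{Foundations of modern probability}, 2nd ed., Springer, 2002.

\bibitem[Kec95]{Kec95} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem[Kwa94]{Kwa94} S.~Kwapie\'n, \emph{A remark on the median and the expectation of convex functions of Gaussian vectors}, Probability in Banach Spaces 9, Birkh\"auser, 1994, 271--272.

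\bibitem[LSS22]{LSS22} Y.~P. Liu, A.~Sah and M.~Sawhney, \emph{A Gaussian fixed point random walk}, 13th Innovations in Theoretical Computer Science Conference, 2022.

\bibitem[Maz26]{Maz26} O.~Mazhar, \emph{A constructive solution to Talagrand's Gaussian convexification problem}, arXiv:2609.14832, 2026.

\bibitem[MPST24]{MPST24} X.~Mu, L.~Pomatto, P.~Strack and O.~Tamuz, \emph{Monotone additive statistics}, Econometrica \textbf{92} (2024), 995--1031.

\bibitem[MS23]{MS23} D.~Mikulincer and Y.~Shenfeld, \emph{On the Lipschitz properties of transportation along heat flows}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2327, Springer, 2023, 269--290.

\bibitem[Ob{\l}04]{Obl04} J.~Ob{\l}\'oj, \emph{The Skorokhod embedding problem and its offspring}, Probab. Surv. \textbf{1} (2004), 321--390.

\bibitem[Sko65]{Sko65} A.~V. Skorokhod, \emph{Studies in the theory of random processes}, Addison-Wesley, 1965.

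\bibitem[Son26]{Son26} A.~Song, \emph{Sum of Gaussian vectors and large sets}, arXiv:2602.22342, 2026.

\bibitem[ST26]{ST26} A.~Song and M.~Talagrand, \emph{A very short proof of the subgaussian convex-order comparison theorem}, arXiv:2610.07876, 2026.

\bibitem[Tal95]{Tal95} M.~Talagrand, \emph{Are all sets of positive measure essentially convex?}, Geometric Aspects of Functional Analysis, Oper. Theory Adv. Appl. 77, Birkh\"auser, 1995, 295--310.

\bibitem[vH25]{vH25} R.~van Handel, \emph{On the subgaussian comparison theorem}, preprint, 2025.

\end{thebibliography}
}

\end{document}
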